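\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\st}[2]{\par\smallskip\noindent(#1)~\emph{#2}\par\smallskip}

\begin{document}

\title{Transport on large coupled spatial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a fast spatial network is laid over a slow one, speeding it up shortens journeys but can crowd them onto few links. Simulating two coupled Delaunay triangulations, Morris and Barthelemy found two regimes, with a non-trivial optimal coupling once the demand is random enough. We determine rigorously the large-size limit of their utility function. For $N$ nodes, all shortest paths run, except near their ends, on a single set of at most $N^{1-1/90}$ edges. The Gini coefficient of the flows is therefore at least $1-N^{-1/100}$ for every long-range demand. The average shortest path converges to that of a continuum metric in which the rim of the system acts as a ring road. The limiting utility is strictly monotonic in the speed ratio, however random the demand, so the second regime is a finite-size effect.
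\end{abstract}

\maketitle

Many infrastructures consist of a dense, slow network joined to a sparse, fast one, as streets are joined to a subway. Making the fast layer faster saves time, but draws traffic towards the places where the layers meet. Morris and Barthelemy~\cite{MB} expressed this trade-off through a utility that combines the average shortest path with the Gini coefficient of the flows. In simulations with $100$ nodes, the best coupling was the strongest one when most trips shared a destination. An intermediate coupling became best when the fraction of random destinations exceeded $p^*\simeq0.32$. An optimal subway speed was later reported from urban data~\cite{Strano}, and congestion caused by multiplex structure has been studied more generally~\cite{Sole}. To our knowledge, it has not been decided whether the two regimes persist in large systems. Dense-limit calculations of betweenness~\cite{Giles,VB} do not decide it: they give the mean flow at a position, whereas the Gini coefficient also sees the differences between neighboring edges.

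These differences are the subject of the highways problem of first-passage percolation~\cite{HW}. On the square lattice, power-law bounds are known for paths with a prescribed end~\cite{DEP}, and the absence of doubly infinite shortest paths was recently announced~\cite{OpenAI}. The latter was known for a solvable model~\cite{BHS}, and under unproved hypotheses for others~\cite{Alex}. Fluctuations in isotropic models are treated in Refs.~\cite{BSS,AB}, and coalescence on a single Delaunay triangulation in Ref.~\cite{CH}. None of these results covers the coupled system, which is not planar and in which adding a node can lengthen a journey. Here we prove a power-law bound for this system that holds for all origins and destinations at once, and use it to find the limit of the utility.

The model of Ref.~\cite{MB} places $N$ independent uniform nodes in the unit disc. A random set of $\lfloor\beta N\rfloor$ of them are stations, and we keep $\beta\in(0,1)$ fixed. The Delaunay triangulation of all nodes is the road network, and that of the stations is the rail network. A road edge costs its length, a rail edge costs $\alpha\le1$ times its length, and transfers are free. Lowering $\alpha$ is what strengthens the coupling, so we take $\alpha$ as the control parameter.

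The demand is an origin-destination (OD) matrix with $\sum T_{ij}=1$. Each trip is shared equally between its cheapest routes, of cost $d_{ij}$. This puts a flow $x_e$ on each of the $E$ edges, and the two measures of interest are
\begin{equation}
\bar d=\sum_{i,j}T_{ij}d_{ij},\qquad
G=\frac{\sum_{e,e'}|x_e-x_{e'}|}{2E\sum_e x_e}.
\end{equation}
In the ensemble of Ref.~\cite{MB}, each node sends one trip. It goes to a random node with probability $p$, and otherwise to the node nearest the center. The utility, to be minimized, is $F=\langle\bar d\rangle+\mu\langle G\rangle$ with $\mu\ge0$.

We allow much more general demands. Call an OD matrix \emph{long-range} if a fraction at least $N^{-1/100}$ of its trips start farther than $N^{-1/100}$ from both their destination and the rim. Our results are the following.

\st{I}{Fix $\alpha_0>0$. For large $N$ and each $\alpha\in[\alpha_0,1]$, with probability at least $1-N^{-8}$ there is a set $H$ of at most $N^{1-1/90}$ edges such that every edge of every shortest path either belongs to $H$ or lies within $N^{-1/20}$ of an end of that path. Moreover, for all long-range OD matrices simultaneously,}
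\begin{equation}\label{gini}
G\ge1-\tfrac12N^{-1/100}.
\end{equation}

\st{II}{There is a constant $\tau=\tau(\alpha,\beta)>\alpha$ such that, for fixed $\alpha$, $p$ and $\mu$,}
\begin{equation}\label{limit}
\lim_{N\to\infty}F=\mu+\tfrac23(1-p)\,\tau+p\,\langle d_\infty(x,y)\rangle .
\end{equation}
\emph{Here $x,y$ are independent uniform points of the disc, and $d_\infty$ is the infimum of the cost of joining them by straight segments, at $\tau$ per unit length, and arcs of the rim, at $\alpha$ per unit length. The limit is strictly increasing in $\alpha$. Even if $\mu$ grows with $N$, provided $\mu=o(N^{1/100})$, any minimizer of $F$ tends to $\alpha=0$, uniformly in $p$.}

\smallskip
Most of the work goes into (I). Its plan, which is to show that few separated shortest paths can have nearly the same ends, comes from Ref.~\cite{BHS}. The choice of a record length scale, and the comparison of typical with extreme fluctuations, follow ideas of Ref.~\cite{BSS}; we prove the versions that we need. The main new step concerns crossings. Road and rail can cross without meeting, so two paths that approach each other twice need not agree in between. We show that they nevertheless stay in a common small set.

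We rescale to unit density and work first with a Poisson process on the plane, each node being a station with probability $\beta$. Let $\hat x$ be the node nearest to $x$, and $d(x,y)$ the cost of a shortest path from $\hat x$ to $\hat y$. We write $B(x,s)$ for a disc and $\mathbf e$ for a unit vector. All named points lie in $B(0,N)$, and $N$ is large. Constants $C,c>0$ depend only on $\alpha_0$ and $\beta$. An event holds \emph{with overwhelming probability} (w.o.p.) if its failure probability is below every power of $1/N$. Set
\[
b=(\log N)^{0.9},\qquad g=b^{0.9},\qquad D=b^{2/3}.
\]

A configuration is \emph{regular} if every open disc of radius $D$ centered in $B(0,N^2)$ contains a station. W.o.p.\ this is true even for radius $D/2$, and each such disc holds at most $\log^2N$ nodes. We assume both facts for configurations that we have not modified. In a regular configuration every edge that we meet is \emph{short}: its ends lie on a circle of radius less than $D$ with no node of its layer inside. A short edge is certified by the nodes within $2D$ of either end.

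Any two vertices of a Delaunay triangulation are joined by a path at most twice as long as their distance~\cite{Xia}. Hence
\begin{equation}\label{span}
\alpha|x-y|-2D\le d(x,y)\le2|x-y|+4D,
\end{equation}
and a shortest path has length at most $Cs$ between two visits to a disc of radius $s\ge D$. We cut a path into \emph{$s$-steps} by starting at its first node and repeatedly going on to the first node at distance at least $s$ from the current one. A shorter leftover may remain.

The function $f(s)=\langle d(0,s\mathbf e)\rangle$ is subadditive. Thus $\tau=\lim f(s)/s\ge\alpha$ exists, and $\Delta(x,y)=d(x,y)-\tau|x-y|$ has non-negative mean. A standard argument (compare Ref.~\cite{HN}) bounds its size.

\st{S1}{W.o.p., $|\Delta(x,y)|\le(1+|x-y|)^{1/2}\log^3N$ for all $x,y$.}

We use Talagrand's inequality~\cite{Tal} for events $\mathcal U,\mathcal V$ in a product space. If each point of $\mathcal U$ has a set of at most $n$ coordinates, on at least $k$ of which it differs from every point of $\mathcal V$, then $\Pr(\mathcal U)\Pr(\mathcal V)\le e^{-k^2/4n}$. Our coordinates are the contents of square cells of side $D$. In a regular configuration, at most $n=C(1+|x-y|)$ cells lie within $4D$ of a given shortest path from $\hat x$ to $\hat y$. Suppose another regular configuration differs in $k$ of these cells. Follow the path, and on approaching a changed cell jump, by Eq.~(\ref{span}), to the last node of the path near that cell. This shows that $d(x,y)$ rises by at most $CkD$. So $d(x,y)$ is w.o.p.\ within $C(1+|x-y|)^{1/2}\log^2N$ of its median, and hence of its mean. The bound extends to all pairs by a union bound over integer points and Eq.~(\ref{span}).

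A path from $0$ to $2s\mathbf e$ contains disjoint initial and final parts that each span a distance $s-O(D)$. The preceding bound with $N=\lceil2s\rceil$ therefore gives $f(2s)\ge2f(s)-C\sqrt s\log^2s$. Summing over the scales $2^is$ yields $f(s)-\tau s\le C\sqrt s\log^2s$, and (S1) follows.

We next show that paths can be improved by local changes, in the spirit of Ref.~\cite{BK}. Call the points of $b\mathbb Z^2$ \emph{sites}. A $b$-step is \emph{owned} by the site $z$ nearest to its first node, and lies in $B(z,2b)$. Call $z$ \emph{rough} if every simple path of short edges in $B(z,2b)$, with ends at least $b$ apart, is longer than the distance between its ends by at least $g$.

\st{S2}{W.o.p., the $b$-steps of every shortest path with ends at distance $s\ge\log^4N$ are owned by at least $cs/b$ different rough sites.}

With probability tending to one, no edge in $B(z,2b)$ is longer than $\log b$. Suppose a path there violates roughness, and project it on the line through its ends. It has at least $b/\log b$ edges, so some $60$ consecutive edges lose at most $Cb^{-0.1}\log b$ of their length in projection. Each of these then moves sideways by at most $Cb^{-0.05}\log b$. Their $61$ nodes fit in a rectangle of sides $60\log b$ and $b^{-1/25}$. Choosing the two extreme nodes first, the mean number of such sets is at most $Cb^{2-59/25}\log^{61}b\to0$. Hence $z$ fails to be rough with a probability $\pi_N\to0$.

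Roughness depends only on $B(z,3b)$. So a given set of $n$ sites has at least $n/2$ non-rough members with probability at most $2^n\pi_N^{n/C}$. The owners of the steps form a connected set if sites within $3b$ are declared adjacent. At most $C^n$ connected sets of size $n$ contain a given site, and a union bound over $n\ge\log^2N$ gives (S2).

Choose a family $\mathcal S_z$ of at most $Cb^{0.2}$ chords of $B(z,4b)$ such that any two points of $B(z,2b)$ are within $\alpha_0g/12$ of one chord. To \emph{plant} a chord, mark points along it at unit spacing, delete all nodes within distance $2$ of it, and put a station uniformly within $1/b$ of each mark. The result is the Poisson process conditioned on an event of probability at least
\[
\rho=e^{-Cb\log b}=N^{-o(1)}.
\]
Each deleted station has a new one within distance $4$, so the configuration stays regular. Edges with an end farther than $3D$ from the chord are unaffected.

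\st{S3}{After planting at $z$, any walk can be replaced by one that costs at most $CD$ more and lies in the union of the old walk and $B(z,5b)$. If $z$ is rough, each $b$-step that it owns has a fitting chord in $\mathcal S_z$ for which the replacement costs at least $cg$ less.}

Here a deleted endpoint is replaced by the nearest new node. Consecutive planted stations are joined by rail, since the disc having them as diameter is empty. Travelling a distance $t$ along the chord therefore costs at most $\alpha t+C$. Let $v,w$ be the first and last nodes of the walk within $3D$ of the chord, if there are any. Replace the part between them, which costs at least $\alpha|v-w|$, by road paths to and from the chord and a ride along it. The new cost is at most $\alpha|v-w|+CD$. A step from $v$ to $w$ owned by a rough site costs at least $\alpha(|v-w|+g)$. Using a chord that passes close to both ends costs at most $\alpha|v-w|+\alpha_0g/2+CD$. As $D\ll g$, this proves (S3).

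We divide the sites into the $400$ cosets of $20b\mathbb Z^2$. Plantings in one coset occupy disjoint regions, and a $b$-step comes within $6b$ of at most one of them. Planting at random gives a lower bound on fluctuations, with the exponent of Newman and Piza~\cite{NP}.

\st{S4}{For $s_0=\lfloor N^{1/6}\rfloor$, we have $|\Delta(0,s_0\mathbf e)|>s_0^{0.12}$ with probability at least $c$.}

By (S1), w.o.p.\ every node $v$ of the shortest path satisfies $|v|+|v-s_0\mathbf e|\le s_0+C\sqrt{s_0}\log^3N$. The path and the sites within $6b$ of it thus lie in a fixed tube containing $n=s_0^{7/4+o(1)}$ sites. Choose a coset at random. At each of its sites in the tube, independently with probability $\theta=(\rho/n)^{1/2}$, plant a random chord of $\mathcal S_z$. The density of the new law with respect to the old has second moment at most $(1+\theta^2/\rho)^n\le e$.

With probability at least $1/400$, the coset holds $cs_0/b$ of the rough sites in (S2). At most $Cs_0/b$ sites are within $6b$ of the path, each being that close to at most $C$ steps. By Chebyshev's inequality, with conditional probability tending to one, at least $c\theta s_0b^{-1.2}$ steps receive their fitting chord and at most $C\theta s_0/b$ steps are near a planted site. Applying (S3) step by step, the cost falls by at least
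\[
\theta s_0\,(cb^{-0.3}-Cb^{-1/3})-CD=s_0^{1/8-o(1)}.
\]
So with probability at least $1/500$, either the old or the new $|\Delta|$ exceeds $s_0^{0.12}$. If $\pi$ is the probability in (S4), the Cauchy--Schwarz inequality gives $\pi+\sqrt{e\pi}\ge1/500$, as required.

Planting also shows that nearly optimal routes cover few nodes. This is the step that replaces planarity.

\st{S5}{Fix $\epsilon>0$ and let $b^2\le R\le\sqrt N$. W.o.p., whenever $|x-y|\le R$, at most $RN^\epsilon$ nodes $v$ satisfy}
\begin{equation}\label{near}
d(x,v)+d(v,y)\le d(x,y)+b^{0.8}.
\end{equation}

It suffices to treat a fixed pair of integer points with tolerance $2b^{0.8}$. Call a rough site $z$ \emph{useful} if it is farther than $10b$ from $x$ and $y$ and owns a $b$-step lying on a walk $\gamma_z$ from $\hat x$ to $\hat y$ of cost at most $d(x,y)+2b^{0.8}$. Apply (S2) to the beginning of the shortest path from $v$ to $\hat y$. It shows that each $v$ in question is within $3\log^4N$ of $x$, of $y$, or of a useful site. We therefore need only bound the number $X$ of useful sites in one coset.

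A walk of cost at most $3R$ passes within $6b$ of at most $R$ sites. Fix an integer $j$. Call a set $J$ of $j$ useful sites \emph{free} if, for each $z\in J$, the walk $\gamma_z$ stays farther than $6b$ from the rest of $J$. Sampling $j$ sites at random shows that there are at least $X^j/(2\,j!)$ free sets when $X\ge2j^2R$.

For any configuration and integer $t\le3R$, each walk from $\hat x$ to $\hat y$ of cost less than $t$ determines the set of coset sites within $6b$ of it. Let $\mathcal F_t$ be the family of these sets. Now plant the fitting chords at all sites of a free set $J$, and let $t$ be the integer part of the old value of $d(x,y)$. In the new configuration $J$ meets every member of $\mathcal F_t$, because a walk farther than $6b$ from $J$ was there before. For each $z\in J$, (S3) turns $\gamma_z$ into a walk of cost less than $t$, since $g\gg b^{0.8}$. The corresponding member meets $J$ only at $z$. Thus $J$ is a minimal set meeting every member of $\mathcal F_t$.

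There are at most $R^j$ such minimal sets of size $j$. Indeed, each can be built by repeatedly taking the first member not yet met and adding one of its at most $R$ elements. The planted law has density at most $\rho^{-j}$. Summing over $J$, the chords and $t$, the mean number of free sets, on the overwhelming events assumed above, is at most $3R\,(Cb^{0.2}R/\rho)^j$. Markov's inequality bounds the probability that $X>RN^{\epsilon/2}$ on these events by $N^{1-j\epsilon/2+o(1)}$. Since $j$ is arbitrary, (S5) follows.

The true size of $\Delta$ is not known, so we select a scale at which it is well behaved. Let $\eta>0$ be an absolute constant and $m=\lfloor N^\eta\rfloor$. We take $\eta$ so small that each power of $m$ met below is less than $N^{10^{-4}}$, and put $\nu=10/\eta$. For integers $1\le t\le\sqrt N$, let $a(t)$ be the least number with
\begin{equation}\label{quant}
\Pr\big(|\Delta(0,t\mathbf e)|>a(t)\big)\le(t/N)^\nu .
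\end{equation}
By (S1) and (S4), $a(t)\le2\sqrt t\log^3N$ and $a(s_0)\ge s_0^{0.12}$. Let $u_1$ maximize $a(t)t^{-1/20}$ on $[1,s_0]$, let $u$ maximize $a(t)t^{-3/4}$ on $[u_1,\sqrt N]$, and put $A=a(u)$. Then $Au^{-1/20}\ge s_0^{0.07}$ and $Au^{-3/4}\ge s_0^{-0.63}$. Comparison with the upper bound on $a$ gives
\begin{equation}\label{scale}
N^{1/40}\le u\le N^{0.425},\qquad Au^{-1/20}\ge N^{0.0116}.
\end{equation}

The two maximizations also give $a(t)\le A\phi(t/u)$ for all $t$, where $\phi(s)=s^{1/20}$ for $s\le1$ and $\phi(s)=s^{3/4}$ for $s\ge1$. Let $\mathcal E(L)$ be the event that the configuration is regular and
\begin{equation}\label{unif}
|\Delta(x,y)|\le CA\,\phi\Big(\frac{1+|x-y|}{u}\Big)\quad\text{if }|x-y|\le L.
\end{equation}
Rounding to a family of $CN^4$ pairs at integer distances changes $\Delta$ by $O(D)$, which is negligible by Eq.~(\ref{scale}). Hence, for $10\le L\le N^{0.44}$, the event $\mathcal E(L)$ fails with probability at most $N^5(2L/N)^\nu$.

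We now put $r=u/m$ and $W=\sqrt{uA}$, and call an $r$-step of a shortest path a \emph{window}. Note that $\sqrt u\le W\le u^{3/4+o(1)}$, so $D\ll W\ll r$ with room for every power of $m$ that we use. The length $W$ controls both the wandering of a path and the effect of moving its ends; see Refs.~\cite{BSS,AB} for related estimates.

\st{S6}{On $\mathcal E(3r)$ the following hold. (a) If $|x-y|=r+o(r)$ and $m^2\le k\le m^{6000}$, moving $x$ and $y$ by at most $2W/k$ changes $\Delta(x,y)$ by at most $CAk^{-1/20}$. (b) If $r\le L=|x-y|\le nr$, the $i$th window of a shortest path from $\hat x$ to $\hat y$ ends within $CnW$ of $x+ir(y-x)/L$.}

For (a), move $x$ to $x'$. Let $v$ be the first node of a shortest path from $\hat x$ to $\hat y$ with $|v-x|\ge s=u/k$. Rerouting through $v$ gives
\begin{align*}
&\Delta(x',y)-\Delta(x,y)\le\Delta(x',v)-\Delta(x,v)\\
&\qquad+\tau\big(|x'-v|-|x-v|-|x'-y|+|x-y|\big).
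\end{align*}
The first two terms on the right are $O(Ak^{-1/20})$. Since $v$ is on a shortest path, Eq.~(\ref{unif}) gives $|x-v|+|v-y|-|x-y|\le CA$. The angle between $v-x$ and $y-x$ is therefore at most $C\sqrt{A/s}$. By Taylor expansion the bracket is at most
\[
C(W/k)\sqrt{A/s}+C(W/k)^2/s\le CAk^{-1/2}.
\]
Exchanging $x$ and $x'$, and then treating $y$ in the same way, proves (a).

For (b), let $y_i$ be the end of the $i$th window. Dividing the straight segment into parts of length at most $r$ gives $d(x,y)\le\tau L+CnA$. The path has at most $Cn$ windows, and summing Eq.~(\ref{unif}) over them gives $d(x,y)\ge\tau(ir+|y_i-y|)-CnA$. Thus, with $h=CnA$, we have $|y_i-y|\le L-ir+h$ and also $|y_i-x|\le ir+h$. These two discs intersect within $C(\sqrt{Lh}+h)\le CnW$ of the stated point.

For a given $k$, consider the pairs $(\xi,\xi')$ with $\xi\in(W/k)\mathbb Z^2$ and $\xi'$ one of $\lceil2\pi rk/W\rceil$ equally spaced points at distance $r$ from $\xi$. Every window has its ends within $2W/k$ of such a pair, which we call its \emph{label}. At most $C(nk)^3$ labels have $\xi$ and $\xi'$ within $CnW$ of two given points.

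The number $A$ was defined through very rare events. We now show that fluctuations of nearly this size are not very rare. Put $q=m^{-200}$.

\st{S7}{$\Pr\big(\Delta(0,r\mathbf e)>qA\big)\ge q$.}

Suppose not. Then Eq.~(\ref{unif}) bounds the mean of the positive part of $\Delta(0,r\mathbf e)$ by $CqA$; the failure of $\mathcal E(3r)$ contributes negligibly, as $\langle\Delta^2\rangle\le Cr^2$. Since $\langle\Delta\rangle\ge0$, we get $\langle|\Delta|\rangle\le CqA$. Call a pair at distance $r$ \emph{bad} if $|\Delta|>A/m^2$. This has probability at most $Cm^{-198}$.

Take $k=m^{40}$. By (S6b), on $\mathcal E(3r)$ the windows of a shortest path from $0$ to $u\mathbf e$ take their labels from a fixed list of at most $Cm^{124}$ pairs. Add to the list the $m$ pairs $(ir\mathbf e,(i+1)r\mathbf e)$. By Eq.~(\ref{span}), the event that a pair is bad and the configuration is regular within $Cr$ of it depends only on the nodes within $2Cr$. Hence a regular configuration has $j$ bad listed pairs at mutual distances exceeding $4Cr$ with probability at most $m^{-j}$. Choose $j=\lceil2\nu/\eta\rceil$.

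Outside this event, and on $\mathcal E(3r)$, at most $Cj$ windows have bad labels and at most $Cj$ of the added pairs are bad. Each of these, and the leftover, has $|\Delta|\le CAm^{-1/20}$. All the others have $|\Delta|\le CAm^{-2}$, by (S6a). The windows bound $d(0,u\mathbf e)$ from below and the added pairs bound it from above, so
\[
|\Delta(0,u\mathbf e)|\le CA\,(m^{-1}+jm^{-1/20})+CD\le A/2 .
\]
The exceptional probability is at most $m^{-j}+N^5(6/m)^\nu(u/N)^\nu\le(u/N)^\nu$. This contradicts $a(u)=A$ in Eq.~(\ref{quant}), and proves (S7).

From now on, labels are taken with $k=q^{-30}$. Call a window \emph{cheap} if its ends have $\Delta\le qA/2$, and say that two windows \emph{touch} if they come within $10D$ of each other.

\st{S8}{W.o.p., no label is shared by $K=\lceil q^{-2}\rceil$ cheap windows of which no two touch.}

Fix a label $(\xi,\xi')$. Let $\mathcal B$ be the event that some path of short edges, with ends $v,w$ within $2W/k$ of $\xi,\xi'$, costs at most $\tau|v-w|+qA/2$. On $\mathcal E(3r)$, (S6a) shows that $\mathcal B$ implies $\Delta(\xi,\xi')\le qA$. So $\Pr(\mathcal B)\le1-q/2$ by (S7). A cheap window certifies $\mathcal B$ using only the cells that meet its $2D$-neighborhood, and windows that do not touch use disjoint cells. The van den Berg--Kesten--Reimer inequality states that, in a product space, the probability that given events are certified by disjoint sets of coordinates is at most the product of their probabilities. It requires neither monotonicity nor discrete coordinates~\cite{Reimer,AGH}. Here it gives $(1-q/2)^K\le e^{-1/2q}$, and a union bound over labels proves (S8).

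We can now count the highways. Put $M=m^{1000}=q^{-5}$ and $U=Mr\le N^{0.43}$, and assume $\mathcal E(10U)$, (S5) and (S8). Tile the plane by squares $Q$ of side $U$, and let $Q^+$ be the concentric square of side $5U$. A node $v\in Q$ is a \emph{highway node} if it lies on a shortest path with both ends outside $Q^+$. Follow that path from $v$ in both directions to the first nodes $x,y$ outside $Q^+$, and call the part between them the \emph{leg} of $v$. Both $x$ and $y$ are at least $2U$ from $v$, so Eq.~(\ref{unif}) gives $3U\le|x-y|\le8U$.

Cut the leg into windows, starting from $x$. The first $M$ windows come before $v$, and the last $M$ after it. Over $M$ consecutive windows, the sum of the values of $\Delta$ is at most the value of $\Delta$ between the extreme ends. This is at most $CAM^{3/4}$, so one of these windows has $\Delta\le CAq^{5/4}$ and is cheap. We mark a cheap window before $v$ and one after $v$, and call their two labels the \emph{type} of the leg.

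To within $W$, there are $C(U/W)^2$ choices of $x$ and $y$ along the boundary of $Q^+$. Given these, (S6b) leaves at most $CM(Mk)^3$ choices for each label. Thus $Q$ gives rise to at most $(U/W)^2m^{O(1)}$ types.

For each type, choose a maximal set of legs of which no two touch in both marked windows. These sets are small, by a theorem of Tomon~\cite{Tomon}: for an absolute $c_0>0$, among any $n$ curves in the plane there are $n^{c_0}$ that are either pairwise intersecting or pairwise disjoint. It applies to the closed $5D$-neighborhoods of windows, since finitely many path-connected sets can be replaced by curves with the same intersections. If our set had at least $K^{1/c_0}$ legs, then $K$ of their first marked windows would be either pairwise non-touching or pairwise touching. In the latter case, their second marked windows would be pairwise non-touching. Both cases contradict (S8).

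By maximality, the leg of any highway node $v$ touches a chosen leg, with ends $x',y'$, in both marked windows. So there are nodes $w_1,w_2$ on either side of $v$ on its own leg, and nodes $w_1',w_2'$ in this order on the chosen leg, with $d(w_i,w_i')\le CD$. Then
\begin{align*}
d(x',v)+d(v,y')&\le d(x',w_1')+d(w_1,w_2)\\
&\quad+d(w_2',y')+CD\\
&\le d(x',y')+CD .
\end{align*}
Thus $v$ satisfies Eq.~(\ref{near}) for $x',y'$. By (S5) with $R=8U$ and $\epsilon=10^{-4}$, the number of highway nodes in $Q$ is at most
\begin{equation}\label{count}
\frac{U^2}{W^2}\,m^{O(1)}\,UN^\epsilon\le U^2\,\frac{m^{O(1)}N^\epsilon}{A}\le U^2N^{-0.0114},
\end{equation}
where we used $U/W^2\le M/A$ and Eq.~(\ref{scale}).

To return to the original model, keep only the nodes in the disc of area $N$ and condition on the numbers of stations and of other nodes there. This event has probability at least $c/N$, so all the events assumed above still hold with probability at least $1-N^{-8}$. By regularity, the networks of the disc and of the plane agree at depth greater than $2D$ below the rim.

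Let $H$ consist of the edges with an end that is a highway node or has depth at most $N^{0.44}$. Degrees away from the rim are $N^{o(1)}$, and each layer is planar. Hence Eq.~(\ref{count}) gives $|H|\le N^{1-1/90}$. Consider a deeper node on a shortest path of the disc, farther than $N^{0.44}$ from both ends. Its leg is also a shortest path of the plane, because any cheaper competitor stays within $CU$ of it, where the networks agree. It is therefore a highway node. Since $N^{0.44}$ is less than $N^{-1/20}$ disc radii, this proves the first part of (I).

It follows that each trip uses at most $N^{0.44+o(1)}$ edges outside $H$. For a long-range demand, a fraction $N^{-0.01}$ of the trips cover a distance $cN^{0.49}$ on edges shorter than $2D$. The total flow is then at least $N^{0.48-o(1)}$, and the share $h$ carried by $H$ is at least $1-N^{-0.03}$. Keeping in the definition of $G$ only the pairs with exactly one edge in $H$ gives
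\[
G\ge h-|H|/E\ge1-N^{-0.03}-N^{-1/90},
\]
which implies Eq.~(\ref{gini}). The ensemble of Ref.~\cite{MB} is w.o.p.\ long-range, uniformly in $p$. So $\langle G\rangle\ge1-N^{-1/100}$, uniformly in $p$ and in $\alpha\in[\alpha_0,1]$.

We turn to the average shortest path, where the boundary matters at leading order. By (S2), w.o.p.\ $d(0,s\mathbf e)\ge\alpha s+csb^{-0.1}$ for $s=\sqrt N$. Comparison with (S1) for one large $N$ gives $\tau>\alpha$, as was known for a single layer~\cite{HNS,CD}. The boundary of the convex hull of the stations, however, is made of rail edges and has no such excess cost.

In the units of the unit disc, all edges have length $o(1)$, and we claim that $d(x,y)\to d_\infty(x,y)$ in probability. For the upper bound, pull each straight segment slightly inwards, divide it into parts short enough for the disc and plane distances to agree, and apply (S1). Replace each arc of the rim by its nearest-point projection on the hull. The projection is no longer than the arc and lies within $o(1)$ of it.

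For the lower bound, cut a shortest path into $\epsilon$-steps; there are $O(1/\epsilon)$ of them. A step that starts at depth at least $2\epsilon$ costs at least $\tau$ times its displacement, less $o(1)$, by (S1). Any other step has both ends at depth at most $4\epsilon$, and costs at least $\alpha$ times its displacement. Dilate by $(1-4\epsilon)^{-1}$ and project onto the disc. Join the images of the ends by segments for steps of the first kind, and by arcs of the rim for the second. This gives $d_\infty\le(1+C\epsilon)d+C\epsilon+o(1)$ and proves the claim.

Distances are bounded and, up to $o(1)$, Lipschitz in their endpoints, so their averages converge too. Arcs make no radial progress, whence $d_\infty(x,0)=\tau|x|$, with mean $2\tau/3$. Together with $\langle G\rangle\to1$, this proves Eq.~(\ref{limit}). Since $\tau>\alpha$, the rim shortens a positive fraction of the random trips, but none of the trips to the center.

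It remains to vary $\alpha$. The function $\tau(\alpha)$ is non-decreasing and concave on $(0,\infty)$, because each distance is a minimum of non-decreasing affine functions of $\alpha$. Let $\tau_1$ be the corresponding constant for the roads alone. For $\alpha\ge2$ rail is never needed, so $\tau=\tau_1$. Using rail alone gives $\tau\le\alpha\tau_1$, by scale invariance. If $\tau(\alpha')=\tau(\alpha)$ with $\alpha'<\alpha\le1$, concavity would force $\tau(\alpha')=\tau_1$, which is impossible. So both unit costs in $d_\infty$ increase strictly with $\alpha$, and therefore so does the limit in Eq.~(\ref{limit}).

At finite $N$, $\langle\bar d\rangle$ is non-decreasing in $\alpha$ and affine in $p$. For any $\alpha_0\le1/2$ we thus have, uniformly in $p$ and in $\alpha\in[2\alpha_0,1]$,
\begin{equation}
F(\alpha)-F(\alpha_0)\ge c-\mu N^{-1/100}-o(1).
\end{equation}
When $\mu=o(N^{1/100})$, every minimizer eventually lies below $2\alpha_0$. As $\alpha_0$ is arbitrary, (II) is proved.

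We note finally what is not claimed. The exponents are not optimized, and the bounds take effect only at very large $N$. They do not conflict with the simulations at $N=100$, nor do they locate the size at which the second regime fades. They also leave room for a minimum of $F$ at a value of $\alpha$ that vanishes as $N$ grows.

In conclusion, long trips in a large coupled network gather on a vanishing fraction of the edges, whatever the speed ratio and however the destinations are spread. The Gini coefficient then saturates, and can no longer balance the gain in travel time. No optimal coupling survives at a fixed $\alpha>0$, and the behavior seen for monocentric demand extends to every $p$. A trade-off that persists at large size would need a weight $\mu$ growing as a power of $N$, or a different measure of congestion.

\end{document}
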